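\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\bC}{{\mathbb C}}

\title{From the triangle inequality to Hartz--McCarthy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hartz and McCarthy showed that if a continuous unital homomorphism of an
operator algebra has norm greater than $1$ at some matrix level, then adding
a scalar functional cannot decrease that norm. We deduce their theorem from
the triangle inequality and one elementary estimate, used twice. The proof
needs neither M\"obius transforms nor extremal vectors.
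\end{abstract}

\maketitle

\section{Introduction}

Crouzeix's conjecture asks for the bound $\|f(T)\| \le 2 \sup_{W(T)} |f|$,
where $f$ is a polynomial and $W(T)$ is the numerical range of a Hilbert space
operator $T$; see \cite{Crouzeix07}. Proofs were given in 2026 by Jin (see the
account in \cite{ACV26}) and by Lorist and Schwenninger \cite{LS26}, and the
preprint \cite{OpenAI26} treats matrix-valued $f$.

Clou\^atre, Ostermann and Ransford \cite{COR23} had proposed an abstract form
of the problem: to bound a homomorphism $\theta$, given a bound on
$f \mapsto \theta(f) + \theta(\alpha(f))^*$ for an antilinear map $\alpha$.
Their conjecture for uniform algebras is proved in \cite{BOV26}, while its
completely bounded version fails for general operator algebras \cite{ACV26}.
For scalar-valued $\alpha$, however, the following result of Hartz and
McCarthy \cite{HM26} applies to every unital operator algebra and every
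matrix level. The notation is explained in Section~\ref{sec:def}.

\begin{theorem}[Hartz--McCarthy]
\label{thm:main}
Suppose that $\theta$ is a continuous unital homomorphism from a unital
operator algebra $\cA$ to $B(\cH)$, and that $\beta$ is a continuous linear
functional on $\cA$. Then
\[
  \|\theta^{(n)}\| \le \max\bigl(1, \|\theta^{(n)} + \beta^{(n)} I\|\bigr)
  \qquad (n \ge 1).
\]
\end{theorem}

The case $n=1$ goes back to \cite[Theorem 4.1]{COR23}. Both that proof and the
one in \cite{HM26} develop a variational argument of Caldwell, Greenbaum and
Li \cite[Theorem 5.1]{CGL18}, who credit it to Crouzeix. In \cite{HM26}, one
chooses sequences of almost extremal elements and vectors, perturbs the
elements by Potapov--M\"obius transforms, and extracts an asymptotic
orthogonality relation. Looi \cite[Section 3]{Looi26} has a shorter derivation
of this orthogonality for the functional calculus of a matrix. He uses
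M\"obius transforms in unitary directions, together with an extremal function
and singular vectors, which exist in his setting by compactness.

This note proves Theorem~\ref{thm:main} in full generality without passing
through any orthogonality relation. We keep the idea from \cite{HM26} of
perturbing in the direction of a scalar matrix $B$, but we use the polynomial
$X + B - XB^*X$. We estimate it once in the domain of $\theta^{(n)}$ and once
in the target. When the two perturbations are added, their nonlinear terms
cancel, and the triangle inequality finishes the proof. This cancellation is
the new step. It removes the need for extremal elements or vectors, exact or
approximate. The proof takes no inverses or square roots of operators, so it
does not matter whether $\cA$ is closed.

As observed in \cite{HM26}, Theorem~\ref{thm:main} implies the following
result from \cite{OA75}.

\begin{theorem}[Okubo--Ando]
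\label{thm:OA}
Every operator $T$ of class $C_\rho$, where $\rho \ge 1$, is similar to a
contraction $S^{-1}TS$ with $\|S\|\,\|S^{-1}\| \le \rho$.
\end{theorem}

Section~\ref{sec:OA} recalls that deduction. The proof of
Theorem~\ref{thm:main} is in Section~\ref{sec:main} and uses none of the cited
results.

\section{Definitions}
\label{sec:def}

A unital operator algebra is a subalgebra $\cA \subset B(\cK)$ that contains
the identity operator of the Hilbert space $\cK$. We norm $M_n(\cA)$ through
its action on $\cK^n$. A scalar matrix $B \in M_n(\bC)$ is identified with
$B \otimes I_{\cK} \in M_n(\cA)$ and with $B \otimes I_{\cH} \in B(\cH^n)$.
These identifications preserve norms and adjoints.

\begin{definition}
For a linear map $\varphi$ from $\cA$ to $B(\cH)$ or to $\bC$, put
$\varphi^{(n)}([a_{ij}]) = [\varphi(a_{ij})]$ for $[a_{ij}] \in M_n(\cA)$, and
$\|\varphi\|_{cb} = \sup_n \|\varphi^{(n)}\|$.
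\end{definition}

If $\varphi$ is continuous, then so is each $\varphi^{(n)}$. The map
$\theta^{(n)} + \beta^{(n)} I$ sends $a$ to
$\theta^{(n)}(a) + \beta^{(n)}(a) \otimes I_{\cH}$. If $\theta$ is a unital
homomorphism, then $\theta^{(n)}$ is a homomorphism that fixes every scalar
matrix.

\begin{definition}
For $\rho > 0$, the class $C_\rho$ of Sz.-Nagy and Foia\c{s}
\cite[Section I.11]{SFBK10} consists of those $T \in B(\cH)$ for which some
unitary $U$ on a Hilbert space containing $\cH$ satisfies
$T^k = \rho P_{\cH} U^k|_{\cH}$ for $k = 1, 2, \dots$.
\end{definition}

\section{Proof of the Okubo--Ando theorem}
\label{sec:OA}

We follow \cite[Section 3]{HM26}. The additional ingredient is Paulsen's
similarity theorem \cite[Theorem 9.1]{Paulsen02}: if $\theta$ is a unital
homomorphism from a unital operator algebra to $B(\cH)$ and
$\|\theta\|_{cb} < \infty$, then some invertible $S \in B(\cH)$ satisfies
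$\|S\|\,\|S^{-1}\| \le \|\theta\|_{cb}$ and
$\|S^{-1}\theta(\cdot)S\|_{cb} \le 1$.

\begin{proof}[Proof of Theorem~\ref{thm:OA}]
Regard $\bC[z]$ as an algebra of multiplication operators on $L^2$ of the unit
circle, and set $\theta(f) = f(T)$ and $\beta(f) = (\rho - 1) f(0)$. With $U$
as in the definition of $C_\rho$, we have
\[
  \theta(f) + \beta(f) I = \rho P_{\cH} f(U)|_{\cH}.
\]
By the spectral theorem, $\|\theta + \beta I\|_{cb} \le \rho$. Since $\beta$
is continuous, so is $\theta$, and Theorem~\ref{thm:main} gives
$\|\theta\|_{cb} \le \rho$. Now take $S$ from Paulsen's theorem and evaluate
at $f(z) = z$.
\end{proof}

\section{Proof of main result}
\label{sec:main}

The vector fields $X \mapsto B - XB^*X$ are the classical infinitesimal
generators of the M\"obius transforms of the operator unit ball
\cite{IS85,Kaup83}. They appear as derivatives in Looi's argument
\cite{Looi26}. All we need is that a small step along such a field leaves the
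ball at most to second order, and this can be checked directly. We write
$\Re Z = (Z + Z^*)/2$.

\begin{lemma}
\label{lem:step}
If $X$ and $B$ are bounded operators on a Hilbert space and $\|X\| \le 1$,
then
\[
  \|X + B - XB^*X\| \le 1 + 2\|B\|^2.
\]
\end{lemma}

\begin{proof}
With $Z = B^*X$, the operator in question is $Y = X(I - Z) + B$. Since
$X^*X \le I$,
\begin{align*}
  Y^*Y &\le (I - Z)^*(I - Z) + 2\Re(Z - Z^2) + B^*B \\
       &= I + Z^*Z - 2\Re(Z^2) + B^*B.
\end{align*}
As $\|Z\| \le \|B\|$, we get
$\|Y\|^2 \le 1 + 4\|B\|^2 \le (1 + 2\|B\|^2)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $C = \|\theta^{(n)}\|$, $K = \|\theta^{(n)} + \beta^{(n)} I\|$ and
$M = \|\beta^{(n)}\|$. We assume that $C > 1$ and show that $C \le K$.

Let $t > 0$, let $a \in M_n(\cA)$ with $\|a\| \le 1$, and write
$T = \theta^{(n)}(a)$ and $B = \beta^{(n)}(a)$. Because $B$ and $B^*$ are
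scalar matrices, $a + tB - t\,aB^*a$ lies in $M_n(\cA)$. Its norm is at most
$1 + 2M^2t^2$ by Lemma~\ref{lem:step}, so its image under $\theta^{(n)}$
satisfies
\begin{equation}
\label{eq:domain}
  \|T + tB - t\,TB^*T\| \le C + 2CM^2t^2.
\end{equation}
Next, apply the lemma to the contraction $T/C$ and the operator $-CtB$, and
multiply by $C$:
\begin{equation}
\label{eq:target}
  \|T - C^2tB + t\,TB^*T\| \le C + 2C^3M^2t^2.
\end{equation}
The operators in \eqref{eq:domain} and \eqref{eq:target} add up to $2T - sB$,
where $s = (C^2 - 1)t > 0$. Adding $s(T + B)$, which has norm at most $sK$,
produces $(2+s)T$. Hence
\[
  (2 + s)\|T\| \le 2C + sK + 2(C + C^3)M^2t^2.
\]
The right-hand side does not depend on $a$, and the supremum of the left-hand
side over $a$ is $(2+s)C$. Subtracting $2C$ and dividing by $s$, we obtain
\[
  C \le K + \frac{2(C + C^3)M^2}{C^2 - 1}\, t .
\]
Letting $t \to 0$ gives $C \le K$.
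\end{proof}

\end{document}
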